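\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\E{\mathcal E}\def\F{\mathcal F}\def\R{\mathbb R}\def\P{\mathbb P}
\def\J{{\bf J}}\def\1{{\bf 1}}\def\eps{\varepsilon}\def\U{\Upsilon}
\def\W{\mathcal W}\def\<{\langle}\def\>{\rangle}

\begin{document}
\title{\Large\bf Optimal heat kernel bounds for reflected diffusions with jumps\\ without a second moment condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove global two-sided heat kernel estimates for reflected diffusions with jumps on an unbounded inner uniform domain, when the jumping kernel lies between a tempered kernel and a stable-like kernel of order $\alpha<2$. This is the case $0=\beta_*<\beta^*\le\infty$ left open by Chen, Kim, Kumagai and Wang. The lower bound contains a stretched exponential factor that persists for all times. In $\R^d$, for slowly tempered or finite range lower bounds alike, it is $\exp(-Cr^{\min\{\beta^*,\kappa\}})$, where $r$ is the distance and
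$$\kappa=(2-\alpha)\max\Big\{\frac13,\frac{d-1}{2d-\alpha}\Big\},$$
up to a logarithm in the exponent when $d+\alpha=3$. The upper bound has the usual one-jump form only when $d+\alpha<3$. We show by examples in $\R^d$, $d\ge2$, that both bounds are optimal at all large times and distances, apart from an iterated logarithm in the upper bound when $(d,\alpha)=(3,2/3)$.

\medskip
\noindent{\bf Keywords:} diffusion with jumps; Dirichlet form; inner uniform domain; heat kernel

\noindent{\bf AMS 2020 Mathematics Subject Classification:} Primary 60J35, 60J76; Secondary 31C25, 35K08.
\end{abstract}

\section{Introduction and setup}

We work in the setting of Chen, Kim, Kumagai and Wang \cite{CKKW}. Thus $D$ is an unbounded inner uniform domain in a Harnack-type Dirichlet space with a carr\'e du champ $|\nabla u|^2$ and reference measure $m$. Write $\rho$ for the inner metric of $D$, $M$ for the completion of $(D,\rho)$, $B(x,r)$ for the balls of $M$, and $V(x,r):=m(B(x,r))$. By \cite{GS} (see \cite[Theorem 1.2]{CKKW}), $M$ is a locally compact length space, and the reflected form $\frac12\int|\nabla u|^2dm$ with its domain $\F$ is regular on $L^2(M;m)$. Its heat kernel has two-sided Gaussian bounds, and for some $d\ge1$,
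\begin{equation}\label{vdpi}
\frac{V(x,R)}{V(x,r)}\le C\Big(\frac Rr\Big)^d\quad(r\le R),\qquad
\min_{b\in\R}\int_{B(x,r)}(u-b)^2dm\le Cr^2\int_{B(x,r)}|\nabla u|^2dm .
\end{equation}
We fix such a $d$. For domains in $\R^d$ it can be taken to be the dimension.

Given a symmetric measurable $J\ge0$, we study the heat kernel $q(t,x,y)$ of
$$
\E(u,u)=\frac12\int|\nabla u|^2dm+\frac12\iint(u(x)-u(y))^2J(x,y)\,m(dx)m(dy),\qquad u\in\F .
$$
The associated process is denoted by $S$ and its semigroup by $P_t$. A \emph{scale function} is an increasing homeomorphism $\phi$ of $[0,\infty)$ with $\phi(1)=1$ such that, for some $0<\alpha_*\le\alpha<2$,
\begin{equation}\label{scal}
c(R/r)^{\alpha_*}\le\phi(R)/\phi(r)\le C(R/r)^{\alpha}\qquad(r\le R).
\end{equation}

\begin{definition}
Let $\beta\in(0,\infty]$ and $r=\rho(x,y)$.
\begin{itemize}
\item[(i)] $(\J_{\phi,\le})$ means that $J(x,y)\le C/(V(x,r)\phi(r))$.
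\item[(ii)] $(\J_{\phi,0_+,\le})$ means that, in addition, $J(x,y)\le C/(V(x,r)r^2)$ for $r>1$ and $\sup_x\int r^2J(x,y)m(dy)<\infty$.
\item[(iii)] $(\J_{\phi,\beta,\ge})$ means that $J(x,y)\ge ce^{-Cr^\beta}/(V(x,r)\phi(r))$, and $(\J_{\phi,\beta,\le})$ is the reverse bound. For $\beta=\infty$ the exponential is replaced by $\1_{\{r\le1\}}$.
\end{itemize}
\end{definition}

The estimates of \cite{CKKW} involve explicit functions $H_{\phi,\beta}(t,x,r)$. We need their form only for $t\ge1$, where $H_{\phi,\beta}=e^{-I_\beta(t,r)}/V(x,\sqrt t)$ with
$$
I_\beta(t,r):=\frac{r^2}t\wedge r^\beta\quad(\beta\le1),\qquad
I_\beta(t,r):=\frac{r^2}t\wedge r\Big(1+\log^+\frac rt\Big)^{1-1/\beta}\quad(\beta>1).
$$

\begin{theorem}[{\cite[Theorems 1.4--1.6, Proposition 3.3]{CKKW}}]\label{old}
Let $r=\rho(x,y)$.
\begin{itemize}
\item[\rm(i)] Under $(\J_{\phi,0_+,\le})$, $q$ is jointly continuous, $q(t,x,y)\ge c/V(x,\sqrt t)$ for $r\le c\sqrt t$, and
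\begin{equation}\label{small}
q(t,x,y)\le C\bigg(\frac1{V(x,\sqrt t)}\wedge\Big(\frac{e^{-cr^2/t}}{V(x,\sqrt t)}+\frac t{V(x,r)\phi(r)}\Big)\bigg).
\end{equation}
\item[\rm(ii)] If also $(\J_{\phi_2,\beta,\ge})$ holds, then $q\ge cH_{\phi_2,\beta}(t,x,Cr)$. If $(\J_{\phi,\beta,\le})$ holds as well, then $q\le CH_{\phi,\beta}(t,x,cr)$.
\item[\rm(iii)] If $J\simeq1/(V(x,r)\phi(r))$, then $q\simeq\frac1{V(x,\phi^{-1}(t))}\wedge\frac t{V(x,r)\phi(r)}$ for $t\ge1$.
\end{itemize}
\end{theorem}

Part (ii) requires the jumps to have a bounded second moment. Subsection 6.3 of \cite{CKKW} raises the problem of weakening this to $(\J_{\phi,\le})$, which is called there the case $0=\beta_*<\beta^*\le\infty$. The difficulty is that the process may then be diffusive in one region and stable-like in another, so that no single space-time scaling is available. Our purpose is to settle this case.

Let $\phi$ satisfy \eqref{scal}, and put $a:=d+\alpha$ and $\sigma=\sigma(r):=r^2/\phi(r)$. The lower bound is governed by
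$$
N(r):=\begin{cases}\sigma^{1/3},&a<3,\\ (\sigma\log(e+\sigma))^{1/3},&a=3,\\ \sigma^{(d-1)/(2d-\alpha)},&a>3.\end{cases}
$$
For the upper bound, set $X:=r/\sqrt t$, $Y:=t/\phi(r)$, $Z:=YX^{\alpha-2}$ and, when $a\ge3$, $\gamma:=\frac1{a-2}\vee\frac{d-3}{4-\alpha}$. Define
$$
\U_0(t,r):=\begin{cases}Y,&a<3,\\ Y\log\big(e+Y\wedge(X^d/Y)\big),&a=3,\\ X^{d-1}\big(Z^{(d-1)/(2-\alpha)}\wedge Z^\gamma\big),&a>3,\end{cases}
\qquad k:=\log\Big(e+\frac{X^d}{\U_0(t,r)}\Big).
$$
Note that $Z=(t/t_*)^{2-\alpha/2}$, where $t_*:=r^2\sigma^{-2/(4-\alpha)}$. For $a>3$, the function $\U_0$ equals $Y^{(d-1)/(2-\alpha)}$ when $t\le t_*$. When $t\ge t_*$ it is proportional to $t^{-\mu_*}$, with
$$\mu_*:=1\wedge\frac{d(a-3)-2}{2(a-2)}.$$
If $a>3$, $t>t_*$ and $\mu_*\ge0$, put
$$
\U:=\U_0\cdot\big(\sqrt k\wedge(t/t_*)\big)^{\mu_*}\quad(\mu_*>0),\qquad
\U:=\U_0\cdot\big(1+\log(\sqrt k\wedge(t/t_*))\big)\quad(\mu_*=0).
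$$
In all other cases put $\U:=\U_0$. Finally, with $R:=\phi^{-1}(t)$,
$$
\overline H(t,x,r):=\frac{(R/r)^d}{V(x,R)}\,\big(X^d\wedge\U(t,r)\big)\quad(r\le R),\qquad
\overline H(t,x,r):=\frac t{V(x,r)\phi(r)}\quad(r>R).
$$

\begin{theorem}[The case $0=\beta_*<\beta^*\le\infty$]\label{main}
Suppose that $(\J_{\phi,\le})$ and $(\J_{\phi_2,\beta,\ge})$ hold for scale functions $\phi,\phi_2$ and some $\beta\in(0,\infty]$. Then $q$ is jointly continuous. For $t\ge1$, $x,y\in M$ and $r=\rho(x,y)$,
\begin{equation}\label{eq:main}
\frac c{V(x,\phi^{-1}(t))}\exp\Big(-C\big(I_\beta(t,r)+N(r)\wedge r^{\beta\wedge1}\big)\Big)\le q(t,x,y)\le C\,\overline H(t,x,r).
\end{equation}
For $t\le1$, the bound \eqref{small} holds and $q\ge cH_{\phi_2,\beta}(t,x,Cr)$. The upper bounds require only $(\J_{\phi,\le})$.
\end{theorem}

The next theorem shows that the form of \eqref{eq:main} is forced. In $\R^d$, let $J_\beta(x,y):=|x-y|^{-a}e^{-|x-y|^\beta}$, with the above convention for $\beta=\infty$.

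\begin{theorem}[Optimality]\label{opt}
Let the diffusion be Brownian motion on $\R^d$ and let $\phi(r)=r^\alpha$. There are $c,C>0$, depending only on $d,\alpha,\beta$, such that for all $t,r\ge1$ each of the following holds for some kernel $J_\beta\le J\le C|x-y|^{-a}$ and some $x,y$ with $r\le|x-y|\le Cr$.
\begin{itemize}
\item[\rm(i)] If $d\ge2$: $\ q(t,x,y)\le Ct^{-d/\alpha}\exp\big(-c(I_\beta(t,r)+N(r)\wedge r^{\beta\wedge1})\big)$.
\item[\rm(ii)] If $(d,\alpha)\ne(3,2/3)$: $\ q(t,x,y)\ge c\,\overline H(t,x,r)$. For $(d,\alpha)=(3,2/3)$ this holds with $\U_0$ in place of $\U$.
\end{itemize}
\end{theorem}

\begin{remark}
\begin{itemize}
\item[(i)] Take $d=3$, $\alpha=1$, $\beta\ge1$ and $t\ge r^2$. The smallest possible value of $q$ at distance of order $r$ lies between $ct^{-3}e^{-Cr^{2/5}}$ and $Ct^{-3}e^{-cr^{2/5}}$. So adding symmetric jumps to Brownian motion can make $q$ stretched exponentially small inside the diffusive range. For $a\ge3$, the bound $t^{-d/2}\wedge tr^{-a}$ is false as well.
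\item[(ii)] The results of \cite{CK,CKW} and the recent work of Chen, Dai and Wang \cite{CDW} assume matching bounds on $J$. The upper bounds of \cite{CGS} assume an on-diagonal estimate at the scale of the jumps, which is unavailable here. Kernels with bounds of different orders at small scales were studied in \cite{BBCK}, where harmonic functions are shown to be possibly discontinuous.
\item[(iii)] We do not determine whether the iterated logarithm for $(d,\alpha)=(3,2/3)$ is needed, and we do not claim that the lower bound is optimal for $d=1$. Theorem \ref{main} also applies when $J$ has a polynomial lower bound of higher order than $\phi$, but we claim no optimality there.
\end{itemize}
\end{remark}

Both halves of \eqref{eq:main} come from one fact: a small set conducts poorly through jumps, and this is detected by a radial cut-off function adapted to the set. Bella and Sch\"affner \cite{BS} optimized radial cut-offs for non-uniformly elliptic equations, and Lemma \ref{cut} is a non-local relative of their idea. For the upper bound, we apply it to level sets of complex resolvents and invert the Laplace transform in the sector of \cite{LP}. For the lower bound, we localize the logarithmic test function of \cite{Mo,BG} at a well chosen level. Meyer's decomposition \cite{Me,BGK}, the comparison argument of \cite{GHL} and Davies' method \cite{CKS} are used in their usual forms.

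Section 2 contains the tools common to both bounds. Sections 3 and 4 prove Theorem \ref{main}, and Section 5 proves Theorem \ref{opt}. Two Poincar\'e inequalities needed for the examples are in the Appendix.

\medskip\noindent{\bf Notations.} The constants $c,C$ depend only on the constants in the hypotheses, and $f\simeq g$ means $cg\le f\le Cg$. The mean of $u$ over $A$ is $u_A$, and the exit time from $U$ is $\tau_U$. In double integrals $\Delta u:=u(z)-u(w)$, and we often omit $dm$.

\section{General framework under condition $(\J_{\phi,\le})$}

From now on $(\J_{\phi,\le})$ is assumed. By \cite[Proposition 2.1]{CKKW}, $(\E,\F)$ is regular and conservative.

\begin{lemma}\label{short}
The kernel $q$ is jointly continuous. For $t\le T$, with constants depending on $T$, \eqref{small} holds and $q(t,x,y)\ge c/V(x,\sqrt t)$ if $r=\rho(x,y)\le4\sqrt t$. For all $t>0$, we have $q(t,x,y)\le C/V(x,r\wedge1)$. Under $(\J_{\phi_2,\beta,\ge})$, we also have $q\ge ce^{-Ct}H_{\phi_2,\beta}(t,x,Cr)$.
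\end{lemma}

\begin{proof}
Let $J^1:=J$ for $r\le1$ and $J^1:=J\wedge r^{-3}(V(x,r)V(y,r))^{-1/2}$ for $r>1$. Theorem \ref{old} applies to $J^1$; call its heat kernel $q^1$. We have $0\le J-J^1\le CK$, where $K(x,y):=1/(V(x,1+r)\phi(1+r))$ has bounded integrals in each variable. Hence $q\ge e^{-Ct}q^1$. This gives the lower bounds, since the range $r\le c\sqrt t$ extends to $r\le4\sqrt t$ by chaining.

Suppose that $h\ge0$, $\int h\le C$, and $h(z)\le CK(x,z)$ for $\rho(x,z)\ge1$. Splitting according to whether $\rho(z,y)\ge r/2$ gives $\int h(z)K(z,y)m(dz)\le CK(x,y)$. This applies to $h=K(x,\cdot)$ and to $h=q^1(s,x,\cdot)$ for $s\le T$. The Duhamel series therefore gives $q\le q^1+\sum_{n\ge1}(Ct)^nK/n!$, and \eqref{small} follows. The bound $C/V(x,r\wedge1)$ follows from \eqref{small} and the semigroup property.

Finally, $\|P_s-P^1_s\|_{\infty\to\infty}\le Cs$, so $x\mapsto q(t,x,\cdot)$ inherits $L^1$-continuity from $q^1$. By boundedness it is continuous in $L^2$. Now write $q(t,x,y)=\<P_{t-2s}q(s,x,\cdot),q(s,y,\cdot)\>$.
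\end{proof}

Define the increasing concave function
$$\Lambda(p):=\int_0^1\ell^{1-\alpha}(1\wedge p\ell^{1-d})\,d\ell .$$
For $a<3$, $a=3$ and $a>3$ respectively, it is at most a constant times $p$, $p\log(e+1/p)$ and $p^{(2-\alpha)/(d-1)}$. These bounds are two-sided for $p\le1$. Thus, for $r\ge1$, $n\simeq N(r)$ solves $n^2\simeq\sigma\Lambda(1/n)$.

\begin{lemma}\label{cut}
Let $x\in M$, let $I\subset[0,2r]$ be an interval of length $\eps r$, and let $\mu$ be a measure on $M$ of mass at most $\eps pV(x,r)$. There are a $2/(\eps r)$-Lipschitz function $f:M\to[0,1]$ and a $1$-Lipschitz function $\delta\ge0$ with the following properties.
\begin{itemize}
\item[\rm(i)] $f=0$ where $\rho(x,\cdot)\le\inf I$, $f=1$ where $\rho(x,\cdot)\ge\sup I$, and $f$ is constant on each $B(z,\delta(z))$.
\item[\rm(ii)] $\mu(B(z,\ell))\le CpV(x,r)\ell/r$ whenever $\ell\ge\delta(z)$.
\item[\rm(iii)] If $\mu'\le\mu$ and $\mu'\le m$, then $\sup_z\int_{B(z,r)}(\Delta f)^2J(z,w)\mu'(dw)\le C\eps^{-2}\Lambda(p)/\phi(r)$.
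\end{itemize}
\end{lemma}

\begin{proof}
Push $\mu$ forward by $\rho(x,\cdot)$. The Hardy--Littlewood maximal inequality gives a compact $G\subset I$, with $|G|\ge|I|/2$, on which the maximal function of the image measure is at most $CpV(x,r)/r$. Put
$$f(z):=|G\cap[0,\rho(x,z)]|/|G|,\qquad \delta(z):={\rm dist}(\rho(x,z),G).$$
Then (i) and (ii) hold. In (iii), only points $z\in B(x,3r)$ and dyadic shells around $z$ of radius $\ell\in[\delta(z),r]$ contribute. By (ii), \eqref{vdpi} and \eqref{scal}, such a shell contributes at most $C\eps^{-2}\phi(r)^{-1}(\ell/r)^{2-\alpha}\big(1\wedge p(\ell/r)^{1-d}\big)$.
\end{proof}

\section{Upper bound estimates under $(\J_{\phi,\le})$}

\subsection{Conductance of sets of small capacity}

\begin{lemma}\label{cond}
There is $b\in(0,1)$ such that the following holds. Let $r\ge1$, $0<\tau\le r^2$ and $\theta\ge c\,\theta_*$, where $\theta_*:=\tau\U_0(\tau,r)/V(x,r)$. Let $h\in\F$ satisfy $\int(|\nabla h|^2+h^2/\tau)\le C/\theta$, and let $A\subset\{h\ge1\}$. For every $I$ as in Lemma \ref{cut} there is a Lipschitz cut-off function $f$ as in that lemma with
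$$
\mathcal C_A(f):=\int_A|\nabla f|^2+\iint_{A\times A,\ \rho<r}(\Delta f)^2J\le C\eps^{-C}\theta^{-1}(\theta_*/\theta)^b .
$$
\end{lemma}

\begin{proof}
Rescale distance, measure and time so that $r=V(x,r)=1$. Then $1/\phi(r)$ becomes $\sigma\ge c$. Evaluate $X,Y,Z,\U_0$ at time $\tau$, so that $X=\tau^{-1/2}$ and $Y=\sigma\tau$.

Let $\mu:=(|\nabla h|^2+h^2/\tau)m$, and apply Lemma \ref{cut} to $\tau\mu$. With $\kappa:=C/(\eps\theta)$ we have $\mu(M)\le\kappa$ and $\mu(B(z,\ell))\le\kappa(\ell\vee\delta(z))$. Put
$$p:=\tau\kappa,\qquad u:=\kappa\theta_*=p\U_0,\qquad \xi:=pX^{d-1}.$$
It suffices to prove $\mathcal C_A(f)\le C\eps^{-2}\kappa(u^b+u^{1/b})$. Write $\eps^{-2}\kappa\,\mathcal C^0$ and $\eps^{-2}\kappa\,\mathcal C^J$ for the two terms of $\mathcal C_A(f)$. Since $\1_Am\le\tau\mu$, Lemma \ref{cut}(iii) gives
\begin{equation}\label{c1}
\mathcal C^0\le C\tau,\qquad \mathcal C^J\le CY\Lambda(p).
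\end{equation}

We improve this when $K\xi\le1$, where $K$ is a large constant. Set $\nu:=d\vee\frac72$ and
$$
s(\ell):=\sqrt\tau\,\big(1\wedge K\xi X\ell\big)^{1/(\nu-2)},\qquad \ell_0:=\sqrt\tau(K\xi)^{1/(\nu-3)},\qquad \ell_i:=2^i\ell_0 .
$$
Then $s(\ell_0)=\ell_0$, and $s(\ell)\le\ell$ for $\ell\ge\ell_0$. We claim that for $\ell\ge\ell_0$ and $E\subset B(x,5)\cap\{\delta\le5\ell\}$,
\begin{equation}\label{iso}
m(A\cap E)\le Cs(\ell)^2\mu(E^+),\qquad E^+:=\{z:\rho(z,E)<s(\ell)\}.
\end{equation}
This is clear if $s(\ell)=\sqrt\tau$. Otherwise let $z\in E$, and telescope with the Poincar\'e inequality over the radii $L=2^js(\ell)\le2\sqrt\tau$:
$$
|h_{B(z,s(\ell))}|\le C\sum_L\big(L^{2-d}\kappa(L\vee\ell)\big)^{1/2}\le C\sum_L\big(\xi(XL)^{2-\nu}X(L\vee\ell)\big)^{1/2}\le CK^{-1/2}\le\tfrac12 .
$$
Here the series is dominated by its first term, because $\nu>3$. The Poincar\'e inequality on a boundedly overlapping cover of $E$ by such balls now proves \eqref{iso}.

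Partition $B(x,3)$ into $E_0$, where $\delta\le4\ell_0$, and the sets $E_i$, $i\ge1$, where $2\ell_i<\delta\le4\ell_i$. The sets $E_i^+$ have bounded overlap. Since $|\nabla f|=0$ a.e. off $E_0$, \eqref{iso} gives $\mathcal C^0\le C\ell_0^2$. For $z\in E_i$ and $j\ge i$ it gives $m(A\cap B(z,\ell_j))\le Cs(\ell_j)^2\kappa\ell_j$. Summing over shells around $z$, and then applying \eqref{iso} to $E_i$, we get
$$
\mathcal C^J\le C\sigma\Big(\ell_0^{4-\alpha}+\sup_i s(\ell_i)^2\sum_{j\ge i,\ \ell_j\le2}\kappa\ell_j^{3-a}s(\ell_j)^2\Big).
$$
Let $a\ge3$ and $\ell_*:=1/(K\xi X)$. For $\ell_j\le\ell_*$, the ratio $s(\ell_i)/s(\ell_j)$ decays geometrically in $j-i$. These terms therefore contribute at most $C\max_{\ell_0\le\ell\le\ell_*}\kappa\ell^{3-a}s(\ell)^4$. The maximum is attained at an endpoint, where the values are at most $\ell_0^{4-\alpha}$ and $C\tau^{2-\alpha/2}\xi^{a-2}$. The terms with $\ell_j>\ell_*$ contribute at most the latter quantity, times $C\log(e+\xi X)$ if $a=3$. Since $\min\{a-2,\frac{4-\alpha}{\nu-3}\}=1/\gamma$, we obtain for $K\xi\le1$
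\begin{equation}\label{c2}
\mathcal C^J\le CZ\xi^{1/\gamma}\quad(a>3),\qquad \mathcal C^J\le CYp\log(e+pX^d)\quad(a=3).
\end{equation}
Both bounds also hold when $K\xi>1$, by \eqref{c1}. Indeed, $Yp^{(2-\alpha)/(d-1)}=Z\xi^{(2-\alpha)/(d-1)}$, and $1/p\le KX^{d-1}$ while $pX^d\ge X/K$.

By \eqref{c1}, \eqref{c2} and the definition of $\U_0$, the quantity $\mathcal C^J$ is at most $Cu$ if $a<3$, at most $Cu\log(e+u+1/u)$ if $a=3$, and at most $C(u^{(2-\alpha)/(d-1)}+u^{1/\gamma})$ if $a>3$. Finally, $Y\ge cX^{-2}$ gives $\xi\le CuX^C$. Hence $\mathcal C^0\le CX^{-2}(1\wedge\xi)^{2/(\nu-3)}\le Cu^b$ for small $b$.
\end{proof}

\subsection{Resolvent estimates}

Let $G_\lambda$ be the resolvent of the part of $\E$ on an open set $U$. We consider $\lambda\in\mathbb C\setminus(-\infty,0]$ if $U$ is bounded, and $\lambda>0$ if $U=M$. By Lemma \ref{short}, its kernel satisfies $|G_\lambda(x,y)|\le C(\lambda,U)/V(x,\rho(x,y)\wedge1)$. For bounded $U$, this follows by writing $G_\lambda=\int_0^1e^{-\lambda s}P^U_sds+e^{-\lambda}P^U_{1/2}G_\lambda P^U_{1/2}$.

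\begin{proposition}\label{res}
Let $r\ge1$, $0<\tau\le r^2$, $|\lambda|\tau\ge1/2$ and $T({\rm Re}\,\lambda)_-\le1$. Suppose that for every bounded probability density $\varphi$ on $U$, the function $g=G_\lambda\varphi$ satisfies
\begin{equation}\label{H}
\int|g|(|g|\wedge\theta)\le CT\theta\qquad\text{for all }\theta\ge\theta_0 .
\end{equation}
Put $\theta_1:=\theta_0\vee\big(\tau\U_0(\tau,r)/V(x_0,r)\big)$ and $E:=T^2/(\theta_1V(x_0,r)\phi(r))$. Then, with $\eta=1$,
$$
|G_\lambda(x,y)|\le C\theta_1(1+E)^\eta\qquad\text{for a.e. }(x,y)\text{ with }x\in B(x_0,r/4),\ \rho(x,y)>r/4 .
$$
For each $\eta\in(0,1)$ there is $c_\eta>0$ such that the same bound holds if $J$ vanishes for $\rho>c_\eta r$.
\end{proposition}

\begin{proof}
\emph{Step 1: level sets.} Let $\theta\ge\theta_0$ and
$$
\mathcal D_\theta(g):=\int_{|g|\le3\theta}|\nabla g|^2+\iint_{|g(z)|\wedge|g(w)|\le3\theta}|\Delta g|(|\Delta g|\wedge\theta)J .
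$$
The map $\Pi(\zeta):=\theta\zeta/\sqrt{\theta^2+|\zeta|^2}$ is the gradient of a convex function on $\mathbb C$ whose Hessian is at least $c$ on $\{|\zeta|\le4\theta\}$. Test the equation $\E(g,\cdot)+\lambda\<g,\cdot\>=\<\varphi,\cdot\>$ with $\overline{\Pi(g)}$ and take real parts. By \eqref{H},
\begin{equation}\label{lev}
\mathcal D_\theta(g)\le C\theta .
\end{equation}
Next test with $\bar g\chi_0(|g|/\theta)$, where $\chi_0$ is a Lipschitz cut-off between $2$ and $3$. This gives
$$|\lambda|\int_{|g|\le2\theta}|g|^2\le3\theta+C\mathcal D_\theta(g)\le C\theta .$$
Summing over dyadic levels, we get $\int(|g|\wedge\theta)^2\le C\tau\theta$. So $h=1\wedge(|g|/\theta)$ satisfies the energy bound in Lemma \ref{cond}.

\emph{Step 2: a recursion.} Put $r_j:=4^{-j-1}r$. Let $M_j$ be the essential supremum of $|G_\lambda(x,y)|$ over $x\in B(x_0,3r_0-2r_j)$ and $\rho(x,y)>r_j$. Fix such $x,y$, and bounded probability densities $\varphi_1,\varphi_2$ supported within $r_j/100$ of $x$ and $y$ respectively.

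Let $g_i:=G_\lambda\varphi_i$, $g:=(g_1,g_2)$ and $|g|:=|g_1|\vee|g_2|$. For $\theta\ge\theta_1$ let $A:=\{|g|>\theta\}$. Take $f$ from Lemma \ref{cond}, with $I=[0.4r_j,0.6r_j]$ and $h=\sum_i1\wedge(|g_i|/\theta)$. Put $\chi:=0\vee(|g|/\theta-1)\wedge1$ and $F:=f\chi$.

Test the equation for $g_2$ with $Fg_1$, test the equation for $g_1$ with $Fg_2$, and subtract. The terms containing $\lambda$ cancel, and
\begin{equation}\label{comm}
\<\varphi_2,\chi g_1\>=\frac12\int(g_1\nabla g_2-g_2\nabla g_1)\cdot\nabla F+\frac12\iint\big(g_1(w)g_2(z)-g_1(z)g_2(w)\big)\Delta F\,J .
\end{equation}
The left side differs from $\<\varphi_2,g_1\>$ by at most $2\theta$. The determinant in the last integral is at most $2(|g(z)|\wedge|g(w)|)|\Delta g|$, and also at most $2|g(z)||g(w)|$. Moreover $|\Delta F|\le|\Delta\chi|+\1_{A\times A}|\Delta f|$ and $|\nabla F|\le|\nabla\chi|+\1_A|\nabla f|$. This splits the right side of \eqref{comm} into three parts.
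\begin{itemize}
\item The terms with $\nabla\chi$ or $\Delta\chi$ are at most $C\theta$, by \eqref{lev}.
\item The term with $\nabla f$, and the pairs with $\Delta f\ne0$ and $\rho(z,w)\le r_j/10$, involve only points with $0.3r_j\le\rho(x,\cdot)\le0.7r_j$. There $|g|\le M_{j+1}$. These terms vanish if $M_{j+1}\le\theta$. Otherwise, by Cauchy--Schwarz and \eqref{lev} at level $M_{j+1}$, they are at most $CM_{j+1}^{3/2}\mathcal C_A(f)^{1/2}$.
\item By \eqref{H}, $\int_A|g|\le CT$. So the pairs with $\Delta f\ne0$ and $\rho(z,w)>r_j/10$ contribute at most $C^{j+1}\theta_1E$.
\end{itemize}
The last contribution is absent for $j<j_0$ if $J$ vanishes for $\rho>r_{j_0}/10$. In general we take $j_0=0$.

Set $m_j:=1+M_j/\theta_1$ and $b':=3/(3+b)<1$, and choose $\theta=\theta_1m_{j+1}^{b'}$. Lemma \ref{cond} then gives
$$
m_j\le C^{j+1}\big(m_{j+1}^{b'}+E\,\1_{\{j\ge j_0\}}\big).
$$
The a priori bound on the kernel shows that $\log m_j=O(j)$. Taking logarithms and iterating yields $\log m_0\le C+(b')^{j_0}\log(1+E)$.
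\end{proof}

\begin{lemma}\label{exit}
For $t\ge1/2$, $r>0$ and $x\in M$, we have $\P_x(\tau_{B(x,r)}\le t)\le Ct/\phi(r)$.
\end{lemma}

\begin{proof}
We may assume that $\phi(r)/t$ is large. Use Proposition \ref{res} with $U=M$, $\lambda=1/t$, $\tau=T=t$ and $\theta_0=0$. Since $\U_0\le CY$ for $Y\le1$, it gives $G_{1/t}(x,y)\le Ct^2/(V(x,\rho)\phi(\rho))$ when $\rho=\rho(x,y)\ge r/2$. By Fatou's lemma this holds at every such pair. So, at an independent exponential time of mean $t$, the displacement of $S$ is at least $r/2$ with probability at most $Ct/\phi(r)$, for every starting point. Now apply the strong Markov property at $\tau_{B(x,r)}$.
\end{proof}

\subsection{Heat kernel estimates}

\begin{proposition}\label{dir}
Let $K\ge1$, $t\ge1$, $R=\phi^{-1}(t)$ and $U=B(x_0,KR)$. For a.e. $x,y\in U$, with $r=\rho(x,y)$,
$$q^U(t,x,y)\le C_KQ\,(X^d\wedge\U(t,r)),\qquad Q:=(R/r)^d/V(x_0,R).$$
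\end{proposition}

\begin{proof}
Constants may depend on $K$ in this proof. Note that $Y\ge c$ and $Q\ge c/V(x,r)$.

The Gaussian bound for the reflected diffusion gives a Nash inequality on $U$, which remains true for any larger form. By \cite{CKS}, whatever the jumping kernel,
\begin{equation}\label{nash}
\|P_s^U\|_{1\to\infty}\le CQ(r/\sqrt s)^d\qquad(s\le t).
\end{equation}
If $X\le1$, then $X^d\le C\U_0$. So we may assume that $X\ge1$ and $\U_0(t)\le X^d$. We drop $r$ from the notation.

By Duhamel's formula, removing the jumps longer than $c_\eta r$ lowers $q^U$ by at most $t\sup J\le CQY$, the supremum being over the removed pairs in $U\times U$. We have $Y\le C\U_0(t)$. Indeed, this is clear unless $a>3$ and $t>t_*$. In that case $\U_0\ge X^{d-1}Z^{1/(a-2)}=X^d(Y/X^d)^{1/(a-2)}$, so that
\begin{equation}\label{Ysm}
Y\le\U_0(t)\big(\U_0(t)/X^d\big)^{a-3}\le C\vartheta\,\U_0(t),\qquad\vartheta:=k^{-1/2}.
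\end{equation}
We may thus assume that these jumps are absent. The number $\eta$ is chosen below.

Let $p:=1+1/k$. A symmetric sub-Markovian semigroup extends to an analytic contraction semigroup on $L^p$ in the sector of half-angle $\arccos|1-2/p|$; see \cite{LP}. This angle is at least $\vartheta$. For $\xi\ge0$ put
$$
\lambda:=t^{-1}+\xi e^{\pm i(\pi+\vartheta)/2},\qquad\tau:=(t^{-1}+\xi)^{-1},\qquad T:=(t^{-1}+\vartheta\xi)^{-1}.
$$
Then $\tau\le T\le t$, $|\lambda|\tau\ge1/2$ and $T({\rm Re}\,\lambda)_-\le1$. Integrating the semigroup along the ray of argument $\mp\vartheta$ gives $\|G_\lambda\|_{p\to p}\le CT$.

Write $G_\lambda\varphi=\int_0^Te^{-\lambda s}P_s^U\varphi\,ds+e^{-\lambda T}G_\lambda P^U_T\varphi$. The first term has $L^1$-norm at most $eT$. Estimate the second in $L^p$ by \eqref{nash}, and use $|g|(|g|\wedge\theta)\le\theta^{2-p}|g|^p$. We get
$$
\int|g|(|g|\wedge\theta)\le CT\theta\Big(1+\big(QT(r/\sqrt T)^d/\theta\big)^{1/k}\Big).
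$$
So \eqref{H} holds with $\theta_0:=e^{-2k}QT(r/\sqrt T)^d$. Now $e^{-k}X^d\le\U_0(t)\le C(t/\tau)^C\U_0(\tau)$, and $e^{-k}$ is bounded by a multiple of any fixed power of $\vartheta$. Hence $\theta_1\le CQ\tau\U_0(\tau)(1+\vartheta t/\tau)^C$.

Insert Proposition \ref{res} into $P_t^U=\frac1{2\pi i}\int e^{\lambda t}G_\lambda d\lambda$. Since $|e^{\lambda t}|\le Ce^{-\vartheta t/(3\tau)}$ and $d\xi=-d\tau/\tau^2$,
\begin{equation}\label{int}
q^U(t,x,y)\le CQ\int_0^te^{-c\vartheta t/\tau}\Big(\U_0(\tau)+\U_0(\tau)^{1-\eta}(Yt/\tau)^\eta\Big)\frac{d\tau}\tau .
\end{equation}
Suppose that $a\le3$, or $\mu_*<0$, or $t\le t_*$. Then $\U_0(\tau)\le C(\tau/t)^{c}\U_0(t)$. If $\eta$ is small, the integral is at most $C\U_0(t)$.

In the remaining case, \eqref{Ysm} bounds the bracket by $2\U_0(\tau)+C\U_0(t)\vartheta t/\tau$. The second summand contributes $C\U_0(t)$. The function $\U_0(\tau)$ is a positive power of $\tau$ below $t_*$, and is proportional to $\tau^{-\mu_*}$ above $t_*$. So the first summand contributes at most $C\U(t)$.
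\end{proof}

\begin{proof}[Proof of the upper bound in \eqref{eq:main}]
For open sets $U\ni x$ and $U'\ni y$, decomposing at time $t/2$ gives
\begin{align}
q(t,x,y)\le{}&\int q^U(t/2,x,z)q^{U'}(t/2,z,y)m(dz)+\mathbb E_x\big[q(t-\tau_U,S_{\tau_U},y);\tau_U\le t/2\big]\notag\\
&+\mathbb E_y\big[q(t-\tau_{U'},S_{\tau_{U'}},x);\tau_{U'}\le t/2\big].\label{two}
\end{align}
By continuity of $q$, bounds that hold a.e. will suffice. Let $\mathsf S$ be the supremum of $q(t,x,y)V(x,r)\phi(r)/t$ over $t\le T$ and $r=\rho(x,y)\ge1\vee\phi^{-1}(t)$. By Lemma \ref{short}, $\mathsf S$ is finite, and the times $t\le1$ contribute at most $C$. Let $1\le t\le T$.

If $r\ge KR$, take $U=B(x,r/4)$ and $U'=B(y,r/4)$. The first term in \eqref{two} vanishes. By the L\'evy system, the exits from $U$ that land in $B(y,r/2)$ contribute at most $Ct/(V(x,r)\phi(r))$. By Lemma \ref{exit}, the other exits contribute at most $CK^{-\alpha_*}\mathsf S$ times this quantity. The last term is symmetric. Fix $K$ so that the total coefficient of $\mathsf S$ is at most $1/2$.

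If $r\le KR$, take $U=U'=B(x,K'R)$ with $K'\ge2K$. Then
\begin{equation}\label{loc}
q(t,x,y)\le q^U(t,x,y)+C_K(K')^{-\alpha_*}\mathsf S/V(x,R).
\end{equation}
For $R\le r\le KR$, Proposition \ref{dir} bounds the first term by $C_{K'}/V(x,R)$. Choosing $K'$ large, we conclude that $\mathsf S\le C+\mathsf S/2$, uniformly in $T$. This proves the bound for $r\ge R$. For $r\le R$ it follows from \eqref{loc} and Proposition \ref{dir}, since $\overline H\ge c/V(x,R)$ there.
\end{proof}

\section{Lower bound estimates under $(\J_{\phi,\le})$ and $(\J_{\phi_2,\beta,\ge})$}

The key step is a Harnack inequality in measure. It uses no lower bound on $J$.

\begin{proposition}\label{harn}
Let $\lambda,\eps>0$ and $u:=G_\lambda\1_{B(y,1)}+\eps$, where $G_\lambda$ is the resolvent on $M$, and let $v:=-\log u$. Let $B=B(x,r)$ with $r\ge1$. Suppose that $\{v\le v_0\}$ and $\{v\ge v_0+n\}$ each occupy a proportion at least $c_0$ of $B$. Then $n\le C(N(r)+r\sqrt\lambda)$, where $C$ depends on $c_0$.
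\end{proposition}

\begin{proof}
Multiplying $u$ by a constant, we assume that $v_0=0$. We also assume that $n\ge2$ is an integer. Rescale so that $r=V(x,r)=1$, and put $B_i:=B(x,2^i)$.

\emph{Step 1: choice of a level.} For integers $0\le l<n$, let
$$e_l:=\int_{B\cap\{l<v<l+1\}}|\nabla v|^2,\qquad\psi_l:=(1+|v-l|)^{-2}.$$
Since $\sum_l\psi_l\le C$, Markov's inequality gives a set $L$ of at least $n/2$ levels for which $\sum_i(1+i)^{-2}(\psi_l)_{B_i}\le C/n$. The Poincar\'e inequality for $\sum_{l\in L}0\vee(v-l)\wedge1$ gives $|L|^2\le C\sum_{l\in L}e_l$. So we can fix $l$ such that, with $\psi:=\psi_l$,
\begin{equation}\label{good}
e_l\ge cn,\qquad\psi_{B_i}\le C(1+i)^2/n\quad(i\ge0).
\end{equation}

\emph{Step 2: choice of a weight.} Let $f_i$ be given by Lemma \ref{cut} at scale $2^i$, for $I=[2^i,2^{i+1}]$ and the measure $\psi\1_{B_{i+2}}m$. If $f_i(w)>f_i(z)$, then $z\in B_{i+1}$. Use Lemma \ref{cut}(iii) for $\rho(z,w)<2^i$, and \eqref{good} for longer jumps. This gives
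$$
\sup_z\int(f_i(w)-f_i(z))_+^2\psi(w)J(z,w)m(dw)\le C(1+i)^22^{-i\alpha_*}\sigma\Lambda(1/n).
$$
By Minkowski's inequality, $f:=\sum_if_i$ satisfies the same bound with right side $C\sigma\Lambda(1/n)$. Put $\omega:=2^{-(d+1)f}$. Then $\omega\in\F$, $\omega=1$ on $B$, $|\nabla\omega|\le C\omega$, and $\int\omega\psi\le C/n$ by \eqref{good}.

\emph{Step 3: the test function.} Let $h:=e^{-|v-l|/2}$, so that $h\le C\psi^2$, and let $g:=\omega h/u$. Since $u\ge\eps$, we have $0\le g\in\F\cap L^1$. Therefore $0\le\E(u-\eps,g)+\lambda\int\omega h$. By the chain rule, the local part of $\E(u-\eps,g)$ is at most
$$-\frac18\int\omega h|\nabla v|^2+C\int\omega h\le-ce_l+C/n .$$

For the jump part, order each pair so that $s:=v(w)-v(z)>0$, and put $s':=\log(\omega(z)/\omega(w))$. Then $g(w)/g(z)\ge e^{s/2-s'}$, and
$$\Delta u\,\Delta g=\omega(z)h(z)(1-e^{-s})\big(1-g(w)/g(z)\big).$$
This is positive only if $s<2s'$. In that case it is at most $2\omega(z)h(z)(1\wedge s')^2$, and $\psi(z)\le(1+2s')^2\psi(w)$. So, in all cases,
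$$\Delta u\,\Delta g\le C\omega(z)\psi(z)\psi(w)(f(w)-f(z))_+^2 .$$
By Step 2, the jump part is at most $C\sigma\Lambda(1/n)/n$. Returning to the original units and using \eqref{good}, we find $n^2\le C(1+r^2\lambda+\sigma\Lambda(1/n))$. This is the assertion.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:main}]
We first show that
\begin{equation}\label{near}
q(s,w,y)\ge c/V(y,\phi^{-1}(s))\qquad(s\ge1,\ \rho(w,y)\le1).
\end{equation}
For $s\le3$ this is Lemma \ref{short}. For $s>3$, that lemma gives $q(s,w,y)\ge c\|P_{s/2-1}\varphi\|_2^2$, where $\varphi$ is the uniform density on $B(y,1)$. By Lemma \ref{exit}, half of the mass of $P_{s/2-1}\varphi$ lies in $B(y,C\phi^{-1}(s))$. Now \eqref{near} follows from Cauchy--Schwarz.

By \eqref{near} and Lemma \ref{short}, we may assume that $r\ge1$ and $t\ge4$. We claim that
\begin{equation}\label{low}
q(t,x,y)\ge cV(x,R)^{-1}e^{-C(N(r)+r^2/t)}\qquad(r\le t).
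\end{equation}
Put $t_1:=t\wedge r^2$, $\Theta:=N(r)+r^2/t_1$ and $\lambda:=K\Theta/t_1$, with $K\ge1$. Then $r\sqrt\lambda\le\sqrt K\Theta$. Since $N(r)$ grows at least like a power of $r$, every fixed power of $r$ is at most $e^{C\Theta}$.

On $B(y,1)$ we have $G_\lambda\1_{B(y,1)}\ge c/(1+\lambda)$, by Lemma \ref{short}. Proposition \ref{harn} compares the medians of $v$ on nested balls of comparable radii. Apply it along dyadic balls, from $B(y,1)$ up to $B(y,4r)$, and then from $B(x,2r)$ down to $B(x,1)$. The errors sum geometrically. Letting $\eps\to0$, we obtain
$$\big(G_\lambda\1_{B(y,1)}\big)_{B(x,1)}\ge e^{-C\sqrt K\Theta}.$$
Times larger than $t_1/2$ contribute at most $\lambda^{-1}e^{-K\Theta/2}$ to the left side. Hence, for a large fixed $K$, there is $s\le t_1/2$ with $(P_s\1_{B(y,1)})_{B(x,1)}\ge e^{-C\Theta}$. Decompose $t=1+s+(t-s-1)$, and use \eqref{near} on the first and last intervals. As $V(y,R)\le Cr^dV(x,R)$, this proves \eqref{low}.

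If $\beta\ge1$, then \eqref{low} is the desired bound for $r\le t$, because $N(r)\le Cr$. For $r>t$ we have $I_\beta\ge t$, and Lemma \ref{short} suffices.

If $\beta<1$, then Lemma \ref{short} and \eqref{near} give
$$q(t,x,y)\ge\int_{B(y,1)}q(1,x,w)q(t-1,w,y)m(dw)\ge ce^{-Cr^\beta}/V(x,R).$$
Together with \eqref{low}, this gives the exponent $(N(r)+r^2/t)\wedge r^\beta$, which is at most $I_\beta+N(r)\wedge r^\beta$.
\end{proof}

The assertions of Theorem \ref{main} for $t\le1$ are contained in Lemma \ref{short}.

\section{Optimality of the estimates}

Let $S^0$ be the L\'evy process with $J=J_\beta$. It has moments of all orders, and its Dirichlet form is at most $C\int|\nabla u|^2$. All examples below are obtained by adding jumps to $S^0$.

\subsection{The lower bound}

\begin{proof}[Proof of Theorem \ref{opt}(i)]
For bounded $r$, use Theorem \ref{old}(iii). If $I_\beta\ge N(r)\wedge r^{\beta\wedge1}$, then $t\le r^2$ and $I_\beta\ge r^c$. In that case $J=J_\beta$ works, by Theorem \ref{old}(ii).

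Otherwise, let $n$ be the largest power of $2$ not exceeding $N(r)\wedge r^{\beta\wedge1}$. It suffices to find $J$ and points $x,y$ with $q(t,x,y)\le r^Ce^{-cn}t^{-d/\alpha}$, since $n\ge r^c$.

\emph{Step 1: the kernel.} For $z=(\hat z,z_d)$ put
$$\mathcal N(z):=|z_d|+r\vee|\hat z|_\infty,\qquad\zeta(z):=\big(\hat z/\mathcal N,\log(\mathcal N/r)\big).$$
This maps each of the half-spaces $\{\pm z_d\ge0\}$ onto $[-1,1]^{d-1}\times[0,\infty)$. On $\{i\le\zeta_d\le i+2\}$ it is uniformly bi-Lipschitz after scaling by $re^i$. Write $\zeta=(\zeta_1,\zeta')$.

Take $\xi_0,\dots,\xi_n$ from Lemma \ref{layer}, and let $\delta:=e^{-(1-\alpha/2)\zeta_d}/(8n)$. Define the gaps and the layers in $\R^d$ by
$$\Gamma_l:=\{|\zeta_1-\xi_l(\zeta')|\le\delta\},\qquad\Omega_l:=\{\xi_l(\zeta')+\delta<\zeta_1<\xi_{l+1}(\zeta')-\delta\}.$$
Let $J-J_\beta$ equal $|z-w|^{-a}$ if $z,w$ lie in the same layer and $|z-w|>1$, and equal $0$ otherwise. Then $J\ge c|z-w|^{-a}$ on each layer. Near $z$, the gaps have width comparable to $\W(z)^{-1/2}$, where
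$$\W(z):=(n/r)^2(1+|z|/r)^{-\alpha}.$$

We claim that
\begin{equation}\label{hardy}
\sum_{l<n}\int_{\Gamma_l}\W g^2\le C\E(g,g),\qquad\int_{\R^d}\W g^2\le r^C\E(g,g).
\end{equation}
Apply Lemma \ref{layer} on the cubes $[-1,1]^{d-2}\times[i,i+2]$, and note that $n^2\le C\sigma\Lambda(1/n)$. Since $d>\alpha$, the means $g_i$ of a compactly supported $g$ over the corresponding strips $\Sigma$ satisfy
$$\sum_i e^{(d-\alpha)i}g_i^2\le C\sum_i e^{(d-\alpha)i}(g_i-g_{i+1})^2 .$$
Hence the integral of $\W g^2$ over all the strips is at most $C\E(g,g)$. Each gap $\Gamma_l$ with $l<n$ is adjacent to a strip. Integrating $\nabla g$ across the gap gives the first inequality. A single jump to the strip controls the rest of each layer, at the cost of a power of $n$. The last gap is then treated as before. This gives the second inequality.

\emph{Step 2: exponential decay.} Let $f$ equal $l$ on $\Omega_l$, and let it be affine in $\zeta_1$ across the middle half of each $\Gamma_l$, $0<l<n$, and locally constant elsewhere. Then $|\Delta f|\le C\W(z)^{1/2}|z-w|$. Since $n\le r^{\beta\wedge1}$, also $|\Delta f|\le C|z-w|^{\beta\wedge1}$. For small $\eps$, the function
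$$|\nabla f(z)|^2+\int(\Delta f)^2e^{\eps|\Delta f|}J(z,w)dw$$
is therefore at most $C\W(z)$. Off $\bigcup_{0<l<n}\Gamma_l$ it is at most a multiple of any fixed power of $\W(z)$, because only the tail of $J_\beta$ contributes. As $\W\le Cr^{-\alpha}$, \eqref{hardy} gives $\E(e^{\eps f}g,e^{-\eps f}g)\ge0$ for small $\eps$ and large $r$. So $e^{\pm\eps f}P_se^{\mp\eps f}$ are contractions on $L^2$.

Let $u_s$ and $u'_s$ be the densities at time $s$ of the process started uniformly on $B(-re_1,1)$ and $B(re_1,1)$. On these balls $f=0$ and $f=n-1$ respectively. Choose a smooth $F$ with values in $[0,1]$, equal to $0$ below $\Gamma_{n/2}$ and to $1$ above it, with $|\nabla^2F|\le C\W\1_{\Gamma_{n/2}}$. Then $\|u_sF\|_2\le Ce^{-cn}$. By Lemma \ref{exit},
$$\int u_sF\le C\ell^{d/2}e^{-cn}+Cs\ell^{-\alpha}\qquad(\ell\ge4r,\ s\ge1).$$
Taking $\ell=T_0^{2/\alpha}$, we get $\int u_sF\le Ce^{-cn}$ for $1\le s\le T_0:=e^{c'n}$, if $c'$ is small.

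\emph{Step 3: large times.} We show that for $1<p<\infty$, with constants depending on $p$,
\begin{equation}\label{Lp}
\|u_s\|_p\le r^Cs^{-(1-1/p)d/\alpha}\qquad(s\ge1).
\end{equation}
It is enough to treat $p\ge2$ and $s$ larger than a power of $r$. The Stroock--Varopoulos inequality and \eqref{hardy} give, for $\ell\ge4r$,
$$
\frac d{ds}\|u_s\|_p^p\le-r^{-C}\ell^{-\alpha}\Big(\|u_s\|_p^p-\sup_{|z|\ge\ell}u_s(z)^{p-1}\Big).
$$
Choose $\ell$ so that $r^{-C}\ell^{-\alpha}=pd/(\alpha s)$. The upper bound in Theorem \ref{main} gives $u_s(z)\le C\ell^{-d}(1+s\ell^{-\alpha})^C\le r^Cs^{-d/\alpha}$ for $|z|\ge\ell$. Integrating the differential inequality proves \eqref{Lp}.

The added jumps have bounded rate and do not change $F$. So, by It\^o's formula, $\frac d{ds}\int u_sF=\int u_s\mathcal L^0F$, where $\mathcal L^0$ is the generator of $S^0$. Fix $p$ with $d-1+\alpha/2<\alpha p<d$. Taylor's formula and the width of the gap give $\|\mathcal L^0F\|_p\le C\|\nabla^2F\|_p\le r^C$. By \eqref{Lp}, the derivative is at most $r^Cs^{-d/(\alpha p)}$ in absolute value, which is integrable over $[T_0,\infty)$.

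Thus $\int u_sF\le r^Ce^{-cn}$ for all $s\ge1$. The same bound holds for $\int u'_s(1-F)$. For $s=t/2\ge1$,
$$
\int u_su_s'F\le\|u_sF\|_1^{1/2}\|u_s\|_3^{1/2}\|u'_s\|_3\le r^Ce^{-cn}t^{-d/\alpha},
$$
and the same holds with $1-F$ in place of $F$. The sum of these two integrals is an average of $q(t,x,y)$ over the two unit balls. For $t\le2$, the contraction property in Step 2 bounds this average directly.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem \ref{opt}(ii)]
For $r\le\sqrt t$ or $r\ge R$, use Theorem \ref{old}(ii) and (iii) respectively. Otherwise $X,Y\ge1$. Rescale diffusively so that $r=1$. We may then add any kernel bounded by $C\sigma|z-w|^{-a}$, and we need $q\ge c(X^d\wedge\U)$. By decreasing $\sigma$ if necessary, we may assume that $\U_0(t)\le CX^d$.

\emph{Step 1: a chain of balls.} Let $\tau$ be $t$, or the time chosen in Step 3. In this step $X,Y,Z$ are evaluated at $\tau$. Put $v:=1/\U_0(\tau)$, so that $c\tau^{d/2}\le v\le C$.

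We construct sets $A,A'\subset W$, with $|A|\simeq v$ and all distances between $A$ and $A'$ in $[1,C]$, and a function $\chi$ with $\1_W\le\chi\le1$. After adding the kernel $K\sigma|z-w|^{-a}$ on $W\times W$, they will satisfy
\begin{equation}\label{wire}
(u_A-u_{A'})^2\le\frac{C\tau}{Kv}\,\E(u,u),\qquad\|\chi\|_2^2+\tau\E(\chi,\chi)\le Cv ,
\end{equation}
with $C$ independent of $K$.

Place $n$ disjoint balls of radius $s\le C/n$ at equal spacing on a segment of large constant length. The function $\chi$ will be the maximum of the usual cut-off functions on the doubles of the balls making up $W$. The chain contributes $Cns^d(1+\tau/s^2)$ to the second quantity in \eqref{wire}.

If $a\le3$, let $W$ be the chain, let $A,A'$ be its first and last thirds, and choose $s$ with $ns^d=v$. Take $n=3$ if $a<3$. If $a=3$, so that $d=2$, take $n=3\lceil(Y\wedge(X^2/Y))^{1/2}\rceil$. In both cases $c\sqrt\tau\le s\le C/n$. By Lemma \ref{disc},
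$$\E(u,u)\ge cK\sigma s^{2d}n^{a-1}\Big(\sum_{j\le n}j^{2-a}\Big)(u_A-u_{A'})^2 ,$$
and the coefficient is comparable to $Kv/\tau$.

If $a>3$, choose the parameters as follows:
\begin{itemize}
\item if $\tau\le t_*$, take $n\simeq Y^{1/(2-\alpha)}$ and $s=1/n$;
\item if $\tau>t_*$ and $\mu_*<1$, take $n\simeq XZ^{-1/(a-2)}$ and $s=\sqrt\tau$;
\item if $\tau>t_*$ and $\mu_*=1$, take the chain for the time $t_*$.
\end{itemize}
In each case, substitution gives $\sigma s^{2d}n^{a-1}\simeq ns^d(\tau^{-1}+s^{-2})\simeq v/\tau$. Let $A'$ be the last ball. Let $A$ be a ball of volume $\simeq v$ that is concentric with the first ball and contains it. Let $W$ be the union of $A$ and the chain.

Comparing means along the chain costs $C(K\sigma s^{2d}n^{a-1})^{-1}\E(u,u)$. Passing from $A$ to the first ball through dyadic concentric balls costs $C(K\sigma)^{-1}s^{\alpha-d}\E(u,u)$, which is no larger up to a constant. This proves \eqref{wire}.

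\emph{Step 2: transfer of heat.} We have $\|\chi-P_{\eps\tau}\chi\|_2^2\le C\eps v$. So $\<P_{\eps\tau}\1_A,\chi\>\ge|A|/2$ for a small constant $\eps$, and hence $\|P_{\eps\tau}\1_A\|_2^2\ge c|A|$.

Let $u:=P_{t'}\1_A/|A|$ with $t'\in[\tau,2\tau]$. Jensen's inequality for the spectral measure of $\1_A$ gives $u_A\ge c/v$. Also $\E(u,u)\le C/(\tau v)$. For a large fixed $K$, \eqref{wire} yields
\begin{equation}\label{heat}
\big(P_{t'}\1_A/|A|\big)_{A'}\ge c\,\U_0(\tau)\qquad(\tau\le t'\le2\tau).
\end{equation}
With $\tau=t$, this proves the assertion with $\U_0$ in place of $\U$.

\emph{Step 3: a delay.} It remains to treat $a>3$, $\mu_*>0$ and $t>t_*$. Put $\tau:=t_*\vee(Lt/\sqrt k)$, where $L$ is a large constant. Then $\U(t)\simeq\U_0(\tau)$ if $\tau\le t$. We may assume that $\tau\le t/4$, since otherwise $\U(t)\simeq\U_0(t)$. So $k$ is large, and $v\ge ck^{-1/2}e^kt^{d/2}$.

Let $h:=\lfloor k/2\rfloor$ and $A_{h+1}:=A$. Outside the support of $\chi$, place disjoint balls $A_1,\dots,A_h$ with
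$$|A_i|=2^{i-h}|A|/k,\qquad{\rm diam}(A_i\cup A_{i+1})\le C|A_{i+1}|^{1/d}.$$
Their radii are at least $e^{ck}\sqrt t$. Add the symmetric kernel equal to $2\omega/|A_{i+1}|$ on $A_i\times A_{i+1}$, where $\omega\simeq k/t$. This is admissible, because at time $t$ we have $k\le C\log(eX)\le CX^{2-\alpha}\le CY$. It increases $\E(\chi,\chi)$ by at most $Cv/t$, so \eqref{heat} still holds.

Start the process uniformly on $A_1$. Until $S^0$ carries it out of a ball, its index is a birth and death chain with rates $2\omega$ and $\omega$, and each added jump lands uniformly in the new ball. The time this chain needs to reach $h+1$ is a sum of $h$ independent passage times. Each has mean $\simeq1/\omega$ and variance at most $C/\omega^2$.

Choose $\omega$ so that the total mean is $t-3\tau/2$. By Chebyshev's inequality, the chain arrives during $[t-2\tau,t-\tau]$ with probability at least $1-C/L^2$. The expected number of steps is $O(k)$, and at each step $S^0$ leaves the ball within time $t$ with probability at most $Ce^{-ck}$.

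So, with probability at least $1/2$, the process makes this final jump during $[t-2\tau,t-\tau]$, and it lands uniformly in $A$. By the strong Markov property and \eqref{heat}, the mean of $q(t,\cdot,\cdot)$ over $A_1\times A'$ is at least $c\,\U_0(\tau)$.
\end{proof}

\section{Appendix}

\begin{lemma}\label{disc}
For real numbers $g_1,\dots,g_n$ with mean $\bar g$,
$$
\sum_{i\ne j}\frac{(g_i-g_j)^2}{|i-j|^a}\ge\frac c{n^2}\Big(\sum_{j\le n}j^{2-a}\Big)\sum_i(g_i-\bar g)^2 .
$$
\end{lemma}

\begin{proof}
We may assume that $n\ge8$. For dyadic $\ell\le n/8$, split the indices into at least five consecutive blocks with lengths in $[\ell,2\ell]$. Compare the blocks that are two or three places apart, and chain these comparisons. This gives
$$\sum_i(g_i-\bar g)^2\le Cn^2\ell^{-3}\sum_{\ell\le|i-j|\le8\ell}(g_i-g_j)^2 .$$
Multiply by $\ell^{3-a}n^{-2}$ and sum over $\ell$.
\end{proof}

\begin{lemma}\label{layer}
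Let $d\ge2$ and let $n$ be a large power of $2$. There are $C$-Lipschitz functions $\xi_0\equiv-1,\xi_1,\dots,\xi_n\equiv1$ on $\R^{d-1}$, with $\xi_{l+1}-\xi_l\ge1/n$, that have the following property. Let $Q\subset\R^{d-1}$ be an axis-parallel cube of side $2$, let $\delta:Q\to[0,1/(8n)]$ be $1$-Lipschitz, and put
$$
\Omega:=\{\zeta'\in Q,\ \xi_l+\delta<\zeta_1<\xi_{l+1}-\delta\},\qquad\Sigma:=\{\zeta'\in Q,\ 0<\zeta_1-\xi_l-\delta<1/(2n)\}.
$$
Then
$$\Lambda(1/n)\int_\Sigma(g-g_\Sigma)^2\le C\mathcal J,\qquad\mathcal J:=\iint_{\Omega\times\Omega}(g(z)-g(w))^2|z-w|^{-a}dz\,dw .$$
\end{lemma}

\begin{proof}
For $d=2$, take $\xi_l=-1+2l/n$. Flatten $\Sigma$ by a shear, cut it into squares, and apply Lemma \ref{disc} to their means. Here $n^{a-4}\sum_{j\le n}j^{2-a}\simeq\Lambda(1/n)$.

Let $d\ge3$. We thicken each layer along a hierarchy of lines. For a small constant $c_0$, put
$$w_j:=c_0n^{-1/(d-1)}2^{-j(d-1)/d},\qquad\eta_j:=c_0(1+j)^{-2},\qquad0\le j\le j^*,$$
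where $j^*$ is the last index with $w_j\ge1/n$. Then $nw_j^{d-1}2^{j(d-2)}=c_0^{d-1}2^{-j/d}$, and in particular $w_j\le2^{-j}$. Let $\mathcal G_j$ be the union of the axis-parallel lines through $2^{-j}\mathbb Z^{d-1}$. Split $\{0,\dots,n-1\}$ into consecutive \emph{$j$-groups}, whose common size is the largest power of $2$ not exceeding $nw_j$.

Choose $a_0,\dots,a_{n-1}\in[0,1)^{d-1}$ successively, subject to this rule: if $l\ne l'$ are in the same $j$-group, then parallel lines of $a_l+\mathcal G_j$ and $a_{l'}+\mathcal G_j$ are more than $2w_j$ apart. This is possible, since each choice must avoid a set of measure at most $C\sum_jnw_j(2^jw_j)^{d-2}<1$.

Put $b_{l,j}:=\eta_j\big(w_j-{\rm dist}(\cdot,a_l+\mathcal G_j)\big)_+$. Within one $j$-group, the supports of these functions overlap at most $d-1$ times. So their average $\bar b_{l,j}$ over the group is at most $C\eta_j/n$, and every partial sum over a group is $C\eta_j$-Lipschitz. Define $\xi_0:=-1$ and
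$$\xi_{l+1}-\xi_l:=\frac2n+\sum_j(b_{l,j}-\bar b_{l,j})\ \ge\ \frac1n+\sum_jb_{l,j}.$$
Complete groups cancel in the sum over $l$. Hence $\xi_n\equiv1$, and all the $\xi_l$ are uniformly Lipschitz.

Fix $l$, and shear so that the bottom of $\Omega$ is $\{\zeta_1=0\}$. Put $s_j:=\frac12(\eta_jw_j\vee n^{-1})$, so that $s_{j+1}\simeq s_j$ and $s_{j^*}=1/(2n)$. The block $(0,s_j)\times(Q\cap B(p,s_j))$ lies in $\Omega$ for all $p\in Q\cap(a_l+\mathcal G_j)$. For $j=j^*$ this holds for all $p\in Q$. Let $g_j(\zeta')$ be the mean of $g$ on the block at a point of $Q\cap(a_l+2^{-j}\mathbb Z^{d-1})$ nearest to $\zeta'$.

For adjacent blocks of size $\simeq s$, the squared difference of the means is at most $Cs^{\alpha-d}$ times their share of $\mathcal J$. The blocks defining $g_j$ and $g_{j+1}$ are joined by $C2^{-j}/s_j$ blocks along $a_l+\mathcal G_{j+1}$. Integrating over $\Sigma$, we get
$$
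\int_\Sigma(g_j-g_{j+1})^2\le Cn^{-1}2^{-jd}s_j^{\alpha-d-1}\mathcal J\le C(1+j)^C2^{-j/d}\,n^{(2-\alpha)/(d-1)}\mathcal J .
$$
The same bound with $j=j^*$ holds for $g-g_{j^*}$, by chaining along segments in $Q$. With $j=0$ it holds for the differences between the boundedly many values of $g_0$. Sum the square roots over $j$, and recall that $\Lambda(1/n)\simeq n^{-(2-\alpha)/(d-1)}$.
\end{proof}

\end{document}
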